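\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Ah}{A^{1/2}}
\newcommand{\step}[1]{\subparagraph{\textmd{\emph{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Degenerate Kirchhoff equations with nonlinear damping:
global existence and sharp decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a \emph{degenerate} Kirchhoff equation whose only dissipation is a
\emph{superlinear} power of the velocity, either nonlocal or pointwise. Thus
both the stiffness and the friction coefficient vanish at rest.

For mildly degenerate data and small inertia we prove that there is a unique
global strong solution, and we find its exact decay rate. For nonlocal damping,
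and for the string with pointwise damping, this holds for all exponents below
the oscillation threshold. For pointwise damping in higher dimension it holds
in an explicit smaller range.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:}
35B40, 35L72, 35L80, 35L90.

\bigskip
\noindent{\bf Key words:} degenerate Kirchhoff equation, nonlinear damping,
global existence, Rayleigh quotient, decay rates.
\end{abstract}

\section{Introduction}

Throughout this paper $H$ is a real Hilbert space, with norm $|\cdot|$ and
scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a nonnegative
self-adjoint operator on $H$. Given positive numbers $\ep$, $\gamma$, $\alpha$,
we are interested in the problem
\begin{gather}
\ep u''(t)+g(u'(t))+|\Ah u(t)|^{2\gamma}Au(t)=0\qquad\forall t\geq0,
\label{eq}\\
u(0)=u_0,\qquad u'(0)=u_1.\label{data}
\end{gather}

We consider two forms of the dissipative term. We speak of \emph{nonlocal
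damping} when $g(v)=|v|^\alpha v$, where $|v|$ is the norm in $H$. We speak of
\emph{local damping} when $H=L^2(\Omega)$ for a smooth bounded domain
$\Omega\subseteq\mathbb R^d$, the operator $A$ is $-\Delta$ with Dirichlet
conditions, and $g(v)(x)=|v(x)|^\alpha v(x)$. In this case \eqref{eq} reads
\[
\ep u_{tt}+|u_t|^\alpha u_t
-\Big(\int_\Omega|\nabla u|^2\,dx\Big)^{\gamma}\Delta u=0,
\]
a model for a string or membrane with no tension at rest, subject to a
nonlinear drag. For local damping we always assume that
\begin{equation}\label{dim}
(d-1)\alpha\leq2 .
\end{equation}
In our existence results this is no restriction when $d\leq3$.

The problem is \emph{mildly degenerate} when
\begin{equation}\label{mdg}
\Ah u_0\neq0,
\end{equation}
and $A$ is \emph{coercive} when $|\Ah v|\geq c|v|$ for some $c>0$ and all
$v\in D(\Ah)$. We briefly review what is known.

\step{Linear damping}

When $g(v)=v$ and $\ep$ is small, global existence goes back to
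\textsc{E.~H.~de Brito}~\cite{debrito} and \textsc{Y.~Yamada}~\cite{yamada} for
nondegenerate equations, and to \textsc{K.~Nishihara} and
\textsc{Y.~Yamada}~\cite{ny} for mildly degenerate ones. \textsc{M.~Ghisi} and
\textsc{M.~Gobbino} found the optimal decay rates~\cite{gg-decay}, and treated
friction coefficients that vanish as a power of time~\cite{gg-weak}. In these
works the friction coefficient is a prescribed positive scalar, and the point is
to show that it dominates $\ep$ times the logarithmic derivative of the
stiffness.

\step{Nonlinear damping in nondegenerate and scalar equations}

Nondegenerate equations with local damping and small data were studied, among
others, by \textsc{T.~Matsuyama} and \textsc{R.~Ikehata}~\cite{mi}. A guide to
the degenerate case is the scalar equation ($H=\mathbb R$, $A=1$), analyzed by
\textsc{A.~Haraux}~\cite{haraux}. Its nonzero solutions oscillate when
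$\alpha>\gamma/(\gamma+1)$. When $\alpha<\gamma/(\gamma+1)$ they do not, and
most of them decay as $t^{-\kappa}$, where
\begin{equation}\label{kappa}
\kappa:=\frac{\alpha+1}{2\gamma-\alpha}.
\end{equation}
This is also the rate of the first order equation obtained by setting $\ep=0$.

\step{Nonlinear damping in degenerate equations}

Equation \eqref{eq}, with both forms of damping, was considered by
\textsc{M.~Ghisi}, \textsc{M.~Gobbino} and
\textsc{A.~Haraux}~\cite[Section~4.3]{ggh-universal}. Their universal bounds
apply to its solutions, provided that these exist. They describe global
existence as widely open, except for special data such as finite linear
combinations of eigenfunctions in the nonlocal case. The questions
of~\cite{ggh-universal} on semilinear wave equations were recently answered by
\textsc{M.~Liao}~\cite{liao}. We know of no result on the existence problem for
\eqref{eq}.

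Here we solve it for mildly degenerate data and small $\ep$, the same regime as
in the theory with linear damping, in the following ranges of exponents.

For nonlocal damping (Theorem~\ref{thm:nonlocal}) we allow every
$\alpha\leq\gamma/(\gamma+1)$, and $A$ need not be coercive.

For local damping (Theorem~\ref{thm:local}, our main result) we allow every
$\alpha<\gamma/(\gamma+1)$ if $d=1$, and an explicit smaller range if $d\geq2$.
In both cases $|\Ah u(t)|$ is bounded above and below by multiples of
$(1+t)^{-\kappa}$. After rescaling, this gives an open set of data with global
solutions for $\ep=1$.

We also show (Theorem~\ref{thm:threshold}) that the overdamped behavior behind
these results cannot occur beyond the threshold.

The nonlocal case is short. Its proof rests on an energy due to Ghisi and
Gobbino~\cite{gg-decay,gg-weak}, see \eqref{P} below, and our continuation
arguments follow their scheme. With local damping the friction coefficient
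$|u_t|^\alpha$ does not commute with $A$, and it vanishes on the boundary and on
an unknown interior set. That energy is then no longer available, and we combine
three tools.

The first is a Rayleigh quotient in $L^{\alpha+2}$, corrected for inertia. The
monotonicity of such quotients along first order doubly nonlinear flows is known
from \textsc{R.~Hynd} and \textsc{E.~Lindgren}~\cite{hl}, and corrected
quotients for second order equations with linear damping appear
in~\cite{ggh-slow}. We use the terms lost in the monotonicity formula to show
that $u'$ is almost a negative multiple of $u$ most of the time.

The second is a family of energies built on $I-e^{-hA}$. Since the heat kernel is
positive, the damping acts on each of them, and high frequencies decay no matter
where $u_t$ vanishes.

The third, used only for $d=1$, is the multiplier method for locally distributed
damping (see \textsc{E.~Zuazua}~\cite{zuazua}), with multipliers that depend on
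the solution.

We do not treat arbitrary $\ep$, nor the oscillatory range. For local damping
the endpoint $\alpha=\gamma/(\gamma+1)$ remains open, and so do the
non-oscillatory exponents not covered by \eqref{hp:d2} when $d\geq2$.

\section{Statements}

A \emph{strong solution} in $[0,T)$ is a function
\[
u\in W^{2,\infty}_{loc}([0,T);H)\cap W^{1,\infty}_{loc}([0,T);D(\Ah))
\cap L^\infty_{loc}([0,T);D(A))
\]
that satisfies \eqref{data}, and \eqref{eq} almost everywhere. It is
\emph{global} if $T=+\infty$. We begin with nonlocal damping.

\begin{thm}\label{thm:nonlocal}
Consider the nonlocal damping with $\gamma>0$ and
$0<\alpha\leq\gamma/(\gamma+1)$. Let $(u_0,u_1)\in D(A)\times D(\Ah)$ satisfy
\eqref{mdg}.

Then there are positive constants $\ep_0$, $C_1$, $C_2$ with the following
property. If $0<\ep<\ep_0$, problem \eqref{eq}, \eqref{data} has exactly one
global strong solution, and for all $t\geq0$
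\begin{gather}
|\Ah u(t)|\geq\frac{C_1}{(1+t)^\kappa},\label{nl-lower}\\
|Au(t)|\leq C_2|\Ah u(t)|,\qquad
|u'(t)|\leq C_2|\Ah u(t)|^{1+1/\kappa}.\label{nl-ratio}
\end{gather}
If $A$ is coercive, then also $|\Ah u(t)|\leq C_2(1+t)^{-\kappa}$.
\end{thm}

The main result deals with local damping.

\begin{thm}\label{thm:local}
Consider the local damping with $\gamma>0$, and $\alpha>0$ satisfying
\eqref{dim}. Assume that
\begin{align}
\alpha&<\frac{\gamma}{\gamma+1}&&\mbox{if }d=1,\label{hp:d1}\\
\frac{\alpha(\alpha+3)}{2}&<\frac{\gamma}{\gamma+1}&&\mbox{if }d\geq2.
\label{hp:d2}
\end{align}
Let $(u_0,u_1)\in D(A)\times D(\Ah)$ satisfy \eqref{mdg}.

Then there are positive constants $\ep_0$, $C_1$, $C_2$ with the following
property. If $0<\ep<\ep_0$, problem \eqref{eq}, \eqref{data} has exactly one
global strong solution, and for all $t\geq0$
\begin{equation}\label{loc-decay}
\frac{C_1}{(1+t)^\kappa}\leq|\Ah u(t)|\leq\frac{C_2}{(1+t)^\kappa},
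\qquad
|u'(t)|\leq\frac{C_2}{(1+t)^{\kappa+1}}.
\end{equation}
If $d=1$, then also $|Au(t)|\leq C_2(1+t)^{-\kappa}$.
\end{thm}

From now on $\|v\|$ is the norm of $H$ in the nonlocal case, and the norm of
$L^{\alpha+2}(\Omega)$ in the local case. When $\alpha<\gamma/(\gamma+1)$, the
solutions above satisfy $|u'|=o(|\Ah u|^{\gamma+1})$, so that the kinetic energy
is eventually negligible. The next statement explains the role of the threshold.

\begin{thm}\label{thm:threshold}
Consider either form of damping, with $A$ coercive, $\ep>0$, and
$\alpha\geq\gamma/(\gamma+1)$. Let $u$ be a global strong solution such that
$u(t)\neq0$ for all large $t$. Then
\[
\limsup_{t\to+\infty}\frac{\|u'(t)\|}{|\Ah u(t)|^{\gamma+1}}>0 .
\]
\end{thm}

\begin{rmk}\label{rmk:uniform}
The constants $\ep_0$, $C_1$, $C_2$ depend on the data only through an upper
bound for their norm in $D(A)\times D(\Ah)$ and a positive lower bound for
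$|\Ah u_0|$.
\end{rmk}

\begin{rmk}
Let $\alpha<\gamma/(\gamma+1)$, which is equivalent to $\gamma\kappa<1$. If $u$
solves \eqref{eq} with $\ep=a^{2(1-\gamma\kappa)/\kappa}$, then
$a\,u(a^{1/\kappa}t)$ solves \eqref{eq} with $\ep=1$. Hence our existence
theorems give global solutions for $\ep=1$ and data
$(au_0,a^{1+1/\kappa}u_1)$, with $a>0$ small. By Remark~\ref{rmk:uniform} these
data fill a nonempty open set. It contains $(au_0,0)$ for every $u_0\in D(A)$
satisfying \eqref{mdg} and every sufficiently small $a>0$.
\end{rmk}

\begin{rmk}
For Kirchhoff's original nonlinearity $\gamma=1$, condition \eqref{hp:d1} is
$\alpha<1/2$, and condition \eqref{hp:d2} is $\alpha<(\sqrt{13}-3)/2$.
\end{rmk}

\section{Proofs}

In~\ref{sec:prelim} we fix the notation and construct local solutions.
In~\ref{sec:nonlocal} we prove Theorem~\ref{thm:nonlocal}. For local damping we
obtain first order estimates in~\ref{sec:first} and high frequency estimates
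in~\ref{sec:high}. We then prove Theorem~\ref{thm:local} in~\ref{sec:local},
postponing one estimate for the string to~\ref{sec:string}.
Theorem~\ref{thm:threshold} is proved in~\ref{sec:threshold}.

\subsection{Notation and local solutions}\label{sec:prelim}

We write
\[
w:=u',\qquad\sigma:=|\Ah u|,\qquad m:=\sigma^{2\gamma},\qquad\tau:=1+t,
\]
\[
p:=\alpha+2,\qquad r:=2\gamma+2,\qquad q:=\alpha(\kappa+1).
\]
From \eqref{kappa} one checks that
\begin{equation}\label{exponents}
2\gamma\kappa=1+q,\qquad p(\kappa+1)=r\kappa+1=2\kappa+2+q .
\end{equation}
If $\alpha\leq\gamma/(\gamma+1)$, then $\alpha<1$ and $q\leq1$, with $q=1$ only
at the endpoint.

In the existence proofs we assume $\ep\leq1$. The letters $c$ and $C$ denote
positive constants that depend only on $A$, $\alpha$, $\gamma$, and on the data
as in Remark~\ref{rmk:uniform}. We write $f_1\asymp f_2$ when
$cf_2\leq f_1\leq Cf_2$.

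For a strong solution, $Au$ and $\Ah w$ are weakly continuous and $w$ is
continuous in $H$. Hence $\sigma$ is of class $C^1$ where it is positive, and
$\sigma\sigma'=\langle Au,w\rangle$. We use the energies
\[
E:=\frac\ep2|w|^2+\frac{\sigma^r}{r},\qquad
F:=\ep\frac{|\Ah w|^2}{m}+|Au|^2,\qquad G:=mF,
\]
and the identities
\begin{equation}\label{basic}
E'=-\|w\|^p,\qquad
\ep\langle u,w\rangle'=\ep|w|^2-\langle g(w),u\rangle-\sigma^r .
\end{equation}
Finally, $\Pi_\Lambda$ is the spectral projection of $A$ on $[0,\Lambda]$.

\begin{lemma}\label{lemma:local}
Let $(u_0,u_1)\in D(A)\times D(\Ah)$ satisfy \eqref{mdg}. Then there is a strong
solution with $\sigma>0$ on a maximal interval $[0,T)$, and it is the only
strong solution there. If $T<+\infty$, then $1/\sigma+|\Ah w|+|Au|$ is unbounded
in $[0,T)$.

In the nonlocal case, and in the local case with $d=1$, the pair $(u,w)$ is
continuous with values in $D(A)\times D(\Ah)$.
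\end{lemma}

\begin{proof}
The map $g:D(\Ah)\to H$ is monotone and Lipschitz continuous on bounded sets. In
the local case this uses \eqref{dim}, which makes $2\alpha+2$ a subcritical
Sobolev exponent. Moreover $\langle g(v),Av\rangle\geq0$ for $v\in D(A)$.

Let $u_n$ solve the ordinary differential equation in $\Pi_nH$ obtained by
replacing $g$ with $\Pi_ng$ and projecting the data. Then
\[
E_n'\leq0,\qquad G_n'\leq2\gamma\frac{|\sigma_n'|}{\sigma_n}G_n,\qquad
|\sigma_n'|\leq|\Ah u_n'|\leq\sqrt{G_n/\ep}.
\]
For large $n$ we thus have $\sigma_n\geq|\Ah u_0|/2$, and a uniform bound for
$(u_n,u_n')$ in $D(A)\times D(\Ah)$, on an interval whose length depends only on
$\ep$ and on the quantities in Remark~\ref{rmk:uniform}.

For $j>n$ set $W:=\ep|u_n'-u_j'|^2+m_n|\Ah(u_n-u_j)|^2$. We have
$|m_n-m_j|\leq C_\ep|\Ah(u_n-u_j)|$ and
$|\langle g(u_n'),(\Pi_j-\Pi_n)u_j'\rangle|\leq C_\ep n^{-1/2}$. The monotonicity
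of $g$ then gives $W'\leq C_\ep W+C_\ep n^{-1/2}$. Hence $(u_n,u_n')$ converges
uniformly in $D(\Ah)\times H$, and the limit is a strong solution. The same
estimate without the last term gives uniqueness. The lower bound on the life
span gives the continuation criterion.

In the two cases of the last statement, $g(w)$ is locally bounded in $D(\Ah)$.
We can therefore regard it as a source term in a linear equation with $C^1$
coefficient $m>0$. The linear energy estimate shows that
$(\Pi_nu,\Pi_nw)\to(u,w)$ locally uniformly in $D(A)\times D(\Ah)$.
\end{proof}

In these two cases, identities involving $Au$ and $\Ah w$ are justified by
writing them for $\Pi_nu$ and letting $n\to+\infty$.

\subsection{Proof in the nonlocal case}\label{sec:nonlocal}

\step{Global existence}

Let $b:=|w|^\alpha$. Following~\cite{gg-decay,gg-weak} we set
\begin{equation}\label{P}
P:=\ep\,\frac{\sigma^2|\Ah w|^2-\langle Au,w\rangle^2}{\sigma^{2\gamma+4}}
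+\frac{|Au|^2}{\sigma^2}.
\end{equation}
The first numerator is nonnegative by the Cauchy--Schwarz inequality. From
$\ep w'=-bw-mAu$ we obtain
\begin{equation}\label{P'}
P'=-2\Big(b+(\gamma+2)\ep\frac{\sigma'}{\sigma}\Big)
\frac{\sigma^2|\Ah w|^2-\langle Au,w\rangle^2}{\sigma^{2\gamma+4}} .
\end{equation}

Let $Q:=|w|/\sigma^{1+1/\kappa}$. Let $P_1$ be the value of $P(0)$ for $\ep=1$,
and let $Q_1:=\max\{Q(0),(2\sqrt{P_1})^{1/(\alpha+1)}\}$. Consider an interval
$[0,S]\subseteq[0,T)$ where $P\leq2P_1$ and $Q\leq2Q_1$. Since $\alpha<1$,
$q\leq1$, and $\sigma\leq C$ by \eqref{basic}, in this interval
\[
\frac{|\sigma'|}{\sigma}\leq\sqrt P\,\frac{|w|}{\sigma}
=b\,\sqrt P\,Q^{1-\alpha}\sigma^{(1-q)/\kappa}\leq Cb .
\]
Note that no lower bound on $b$ is needed. We take $\ep$ so small that
$C\ep\max\{\gamma+2,2+2/\kappa\}\leq1$. Then \eqref{P'} gives $P\leq P_1$.
Moreover $b=Q^\alpha\sigma^{q/\kappa}$ and $2\gamma-1/\kappa=q/\kappa$, so that
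\[
\ep(Q^2)'=-\Big(2b+\Big(2+\frac2\kappa\Big)\ep\frac{\sigma'}{\sigma}\Big)Q^2
-\frac{2m\langle Au,w\rangle}{\sigma^{2+2/\kappa}}
\leq\sigma^{q/\kappa}Q\big(2\sqrt{P_1}-Q^{\alpha+1}\big).
\]
Hence $Q\leq Q_1$. By continuity, $P\leq P_1$ and $Q\leq Q_1$ in the whole of
$[0,T)$, which is \eqref{nl-ratio}.

It follows that $|\sigma'|\leq C\sigma^{1+1/\kappa}$, and this gives
\eqref{nl-lower}. It also gives $G'\leq2\gamma(|\sigma'|/\sigma)G\leq CG$. By
Lemma~\ref{lemma:local} we conclude that $T=+\infty$.

\step{Estimate from above}

Let $A$ be coercive, and for $\eta\in(0,1)$ let
$\mathcal E:=E+\eta\ep\sigma^{1/\kappa}\langle u,w\rangle$. Since
$2+2/\kappa\geq r$ and $\sigma\leq C$, from \eqref{nl-ratio} we get
$\mathcal E\asymp\sigma^r$ for small $\ep$. By \eqref{basic}, Young's inequality
and \eqref{exponents},
\[
\mathcal E'\leq-|w|^p+C\eta|w|^{p-1}\sigma^{1+1/\kappa}
-\eta(1-C\ep)\sigma^{r+1/\kappa}
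\leq-\eta(1-C\ep-C\eta^{p-1})\sigma^{r+1/\kappa}.
\]
For small $\eta$ and $\ep$ we obtain
$\mathcal E'\leq-c\,\mathcal E^{1+1/(r\kappa)}$, hence
$\mathcal E\leq C\tau^{-r\kappa}$. \qed

\subsection{First order estimates}\label{sec:first}

From here to the end of~\ref{sec:string} we work under the assumptions of
Theorem~\ref{thm:local}, so that $q<1$. We denote by $u$ the solution given by
Lemma~\ref{lemma:local}. We have $|v|\leq C\|v\|\leq C|\Ah v|$, and $u$ is of
class $C^1$ with values in $L^p(\Omega)$ by interpolation. We set
\[
N:=\|u\|,\qquad y:=\|w\|,\qquad z:=\Big(\frac{rE}{N}\Big)^{1/(p-1)} .
\]

\begin{prop}\label{prop:first}
If $\ep$ is small enough, there is a function $D\geq0$ with
$\int_0^TD\,dt\leq C$ such that in $[0,T)$
\begin{gather}
\sigma\asymp N\asymp\tau^{-\kappa},\qquad m\asymp\tau^{-1-q},\qquad
z\asymp\tau^{-\kappa-1},\label{sizes}\\
(\tau^{\kappa+1}|y-z|)^p\leq C\tau D,\qquad
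(\tau^{\kappa+1}y)^p\leq C(1+\tau D),\label{speed}\\
\Big\|w+\frac yN\,u\Big\|^p\leq Cy^{p-1}\tau^{-\kappa}D.\label{direction}
\end{gather}
\end{prop}

\begin{proof}
We have $N'=\langle g(u),w\rangle/N^{p-1}$, hence $|N'|\leq y$. Therefore
\[
D_1:=\frac{(y-z)(y^{p-1}-z^{p-1})}{E},\qquad D_2:=\frac{r(y+N')}{N}
\]
are nonnegative. We set $D:=D_1+D_2$. Note that
\begin{equation}\label{yz}
|y-z|^p\leq ED_1,\qquad y^p\leq C(z^p+ED_1),\qquad z^p\leq C(y^p+ED_1).
\end{equation}

\step{The corrected quotient}

Let $R:=\log(E/N^r)$. By Sobolev's inequality $R\geq-C$. Since
$r/N=z^{p-1}/E$, we find
\[
R'=-\frac{y^p}{E}-\frac{rN'}{N}=-D_1-D_2-\frac zE\,(y^{p-1}-z^{p-1}).
\]
The second identity in \eqref{basic}, H\"older's inequality and the equality
$rE=Nz^{p-1}$ give
\[
\ep\langle u,w\rangle'\leq(\gamma+2)\ep|w|^2+N(y^{p-1}-z^{p-1}).
\]
If we set $J:=\ep z\langle u,w\rangle/(EN)$, it follows that
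\[
(R+J)'\leq-D+J\Big(\log\frac{z}{EN}\Big)'+(\gamma+2)\frac{\ep z|w|^2}{EN}.
\]

Let $\omega:=z\sqrt{\ep/E}$. Since $\ep|w|^2\leq2E$, we have
\[
|J|\leq C\omega,\qquad\frac{\ep z|w|^2}{EN}\leq C\omega\frac yN,\qquad
\Big|\Big(\log\frac z{EN}\Big)'\Big|\leq C\Big(\frac{y^p}{E}+\frac yN\Big).
\]
Moreover $y/N=yz^{p-1}/(rE)\leq C(y^p/E+D_1)$ by \eqref{yz}. Hence
\begin{equation}\label{RJ}
(R+J)'\leq-D+C\omega\Big(D-\frac{E'}{E}\Big).
\end{equation}

Let $R_0$ be an upper bound for $R(0)$ independent of $\ep$. As long as
$R\leq R_0+1$ we have $N^r\asymp\sigma^r\asymp E$, and therefore
\begin{equation}\label{zE}
z\asymp E^{(\kappa+1)/(r\kappa)},\qquad
\omega\leq C\sqrt\ep\,E^\theta,\qquad\theta:=\frac{1-q}{2r\kappa}>0 .
\end{equation}
Since $E$ is nonincreasing, the integral of $-\omega E'/E$ is at most
$C\sqrt\ep$. For small $\ep$, integration of \eqref{RJ} gives
\[
R(t)+\frac12\int_0^tD\,ds\leq R_0+C\sqrt\ep<R_0+1 .
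\]
Thus $R\leq R_0+1$ in the whole of $[0,T)$, and $\int_0^TD\,dt\leq C$.

\step{Proof of \eqref{sizes} through \eqref{direction}}

Let $Y:=E^{-1/(r\kappa)}$, so that $r\kappa Y'=Yy^p/E$. By \eqref{zE} and
\eqref{exponents} we have $z^p\asymp E/Y$. Then \eqref{yz} gives
\[
c-CDY\leq Y'\leq C+CDY .
\]
Since $D$ is integrable, $Y\asymp\tau$. This proves \eqref{sizes}, and also that
$\tau^{p(\kappa+1)}E\asymp\tau$. Now \eqref{speed} follows from \eqref{yz}.

For \eqref{direction} we may assume $y>0$. We use the elementary inequality
\[
|\xi_1|^p\geq|\xi_2|^p+p|\xi_2|^{p-2}\xi_2(\xi_1-\xi_2)+c|\xi_1-\xi_2|^p,
\]
valid for real numbers because $p\geq2$. We take $\xi_1=-w/y$ and $\xi_2=u/N$,
and integrate over $\Omega$. We obtain $\|w/y+u/N\|^p\leq C(1+N'/y)$, which
gives \eqref{direction}.
\end{proof}

We record for later use that \eqref{sizes} and \eqref{speed} imply
\begin{equation}\label{weights}
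\tau^qm\asymp\frac1\tau,\qquad\tau^{2q}m\leq C,\qquad
\tau^{2q}m\,y^\alpha\leq C\Big(\frac1\tau+D\Big).
\end{equation}

\subsection{High frequency estimates}\label{sec:high}

For $h>0$ let $B_h:=I-e^{-hA}$. In the sense of quadratic forms,
\begin{equation}\label{Bh}
\tfrac12\min\{hA,1\}\leq B_h\leq hA,
\end{equation}
and $B_h/h$ increases to $A$ as $h\to0^+$.

\begin{lemma}\label{lemma:kernel}
Let $f\in H^1_0(\Omega)$, $v\in W^{1,p}_0(\Omega)$, and $h>0$. Then
\begin{gather}
\langle B_hg(f),f\rangle\geq c\,\langle B_hf,f\rangle^{p/2},\label{k1}\\
\langle B_hg(f),v\rangle^2\leq
Ch\,\langle B_hg(f),f\rangle\,\|f\|^\alpha\,\|\nabla v\|^2 .\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
Let $k_h$ be the Dirichlet heat kernel, and let
$\beta_h(x):=1-\int_\Omega k_h(x,x')\,dx'$. Both are nonnegative, and $k_h$ is
symmetric and bounded by the Gaussian kernel of $\mathbb R^d$
(see~\cite{davies}).

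Add to $\Omega$ a point $*$ at which all functions are set equal to zero. Let
$\mu_h$ be the measure equal to $\frac12k_h\,dx\,dx'$ on $\Omega\times\Omega$,
and to $\beta_h\,dx$ on $\Omega\times\{*\}$. Its total mass is at most the
measure of $\Omega$. If $[f]:=f(x)-f(x')$, then
\[
\langle B_hf_1,f_2\rangle=\int[f_1][f_2]\,d\mu_h .
\]
Since $[g(f)][f]\geq2^{-\alpha}|[f]|^p$, H\"older's inequality gives \eqref{k1}.

We also have $[g(f)]^2\leq(\alpha+1)(|f(x)|+|f(x')|)^\alpha[g(f)][f]$. The
inequalities of Cauchy--Schwarz and H\"older then give
\[
\langle B_hg(f),v\rangle^2\leq C\langle B_hg(f),f\rangle\,\|f\|^\alpha
\Big(\int|[v]|^p\,d\mu_h\Big)^{2/p}.
\]
It remains to bound the last integral by $Ch^{p/2}\|\nabla v\|^p$. On
$\Omega\times\Omega$ we extend $v$ by zero, and use the Gaussian bound together
with $\|v(\cdot+\xi)-v\|\leq|\xi|\,\|\nabla v\|$. As for the other part,
$\beta_h(x)$ is the probability that a Brownian motion starting at $x$ leaves
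$\Omega$ before time $h$. By Doob's inequality it is at most
$Ch^{p/2}\operatorname{dist}(x,\partial\Omega)^{-p}$, and Hardy's inequality
concludes the proof.
\end{proof}

Let us set
\[
X_h:=\langle B_hw,w\rangle,\quad U_h:=\langle B_hAu,u\rangle,\quad
\Gamma_h:=\langle B_hg(w),w\rangle,\quad F_h:=\frac{\ep X_h}{m}+U_h .
\]
Since $B_h$ is bounded, we can differentiate and obtain
\begin{gather}
F_h'=-\frac2m\Big(\Gamma_h+\gamma\ep\frac{\sigma'}{\sigma}X_h\Big),
\label{Fh'}\\
\ep\langle B_hu,w\rangle'=\ep X_h-mU_h-\langle B_hg(w),u\rangle .\label{virh}
\end{gather}
In particular $(mF_h)'\leq2\gamma(\sigma'_+/\sigma)\,mF_h$, where $\sigma'_+$ is
the positive part of $\sigma'$. We integrate, divide by $h$, and let $h\to0^+$.
The result is
\begin{equation}\label{Ggrowth}
G(t_2)\leq G(t_1)\exp\Big(2\gamma\int_{t_1}^{t_2}\frac{\sigma'_+}{\sigma}\,dt
\Big)\qquad(0\leq t_1\leq t_2<T).
\end{equation}

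We now split $u$ at a frequency that grows with time. Let
\[
h_*(t):=\ep^3\,\tau^{1+q+2\kappa-2/\alpha}.
\]
This function is decreasing, because $q<1$ and $\kappa+1=q/\alpha$. For
$v\in H$ we write $v_\flat:=\Pi_{1/h_*(t)}v$ and $v_\sharp:=v-v_\flat$. We also
write $\tau_i:=1+t_i$.

\begin{prop}\label{prop:high}
Let $K,L\geq1$ and $S<T$. Assume that in $[0,S]$
\begin{equation}\label{KL}
\frac{|\sigma'|}{\sigma}\leq\frac K\tau,\qquad
\|\nabla u\|^2\leq L\tau^{-2\kappa}.
\end{equation}
If $\ep$ is small enough, depending on $K$ but not on $S$, then in $[0,S]$
\begin{equation}\label{split}
|Au_\flat|^2\leq CL\tau^{-2\kappa},\qquad
|\Ah u_\sharp|^2\leq CLh_*\tau^{-2\kappa},\qquad
|w_\sharp|^2\leq CL\ep^2\tau^{-2/\alpha}.
\end{equation}
Moreover, if $0\leq t_1\leq t_2\leq S$ and $h\geq h_*(t_1)$, then
\begin{equation}\label{dissipation}
\int_{t_1}^{t_2}\tau^{p(\kappa+1)}\frac{\Gamma_h}{h}\,\frac{dt}{\tau}
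\leq CL\Big(1+\log\frac{\tau_2}{\tau_1}\Big).
\end{equation}
The constant $C$ does not depend on $K$, $L$, $S$, $h$.
\end{prop}

\begin{proof}
Let $\Phi_h:=F_h+\lambda\ep\tau^q\langle B_hu,w\rangle$, where $\lambda>0$ is
chosen below. By coercivity and \eqref{weights},
\[
\ep\tau^q|\langle B_hu,w\rangle|\leq C\ep\tau^q\sqrt{U_hX_h}
\leq C\sqrt\ep\,F_h .
\]
Hence $F_h/2\leq\Phi_h\leq2F_h$ for small $\ep$. Let $c_0>0$ be such that
$\tau^qm\geq c_0/\tau$. From \eqref{Fh'}, \eqref{virh}, and
$U_h=F_h-\ep X_h/m$, we get
\[
\Phi_h'\leq-\frac{2\Gamma_h}{m}-\frac{\lambda(c_0-C\sqrt\ep)}{\tau}F_h
+C(K+\lambda)\frac{\ep X_h}{\tau m}
+\lambda\tau^q|\langle B_hg(w),u\rangle| .
\]
We set $n:=1+2/\alpha$ and $\lambda:=4n/c_0$. For small $\ep$ the second term is
then at most $-n\Phi_h/\tau$.

For the third term we use \eqref{k1} and Young's inequality with exponents $p/2$
and $p/\alpha$. Since $p/\alpha=1+2/\alpha>3$, for $\ep$ small depending on $K$
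we obtain
\[
C(K+\lambda)\frac{\ep X_h}{\tau m}
\leq\frac{\Gamma_h}{2m}+\frac{C_K}{m}\Big(\frac\ep\tau\Big)^{1+2/\alpha}
\leq\frac{\Gamma_h}{2m}+h_*\tau^{-2\kappa-1}.
\]
For the last term, \eqref{k2}, \eqref{KL} and \eqref{weights} give
\[
\lambda\tau^q|\langle B_hg(w),u\rangle|
\leq\frac{\Gamma_h}{2m}+CLh\,\tau^{-2\kappa}\Big(\frac1\tau+D\Big).
\]
Altogether,
\begin{equation}\label{Phi}
\Phi_h'+\frac n\tau\Phi_h+\frac{\Gamma_h}{m}
\leq CLh\,\tau^{-2\kappa}\Big(\frac1\tau+D\Big)+h_*\tau^{-2\kappa-1}.
\end{equation}

We multiply by $\tau^n$ and integrate. Since $n>2\kappa$ and
$\Phi_h(0)\leq2hF(0)\leq Ch$, we find
\[
\Phi_h\leq C(Lh+h_*)\tau^{-2\kappa}\qquad\forall h>0,\ \forall t\in[0,S].
\]
At a given time $t$ we choose $h=h_*(t)$. Then \eqref{Bh} and
$m\asymp\tau^{-1-q}$ give \eqref{split}.

If $h\geq h_*(t_1)$, then $0\leq\tau^{2\kappa}\Phi_h/h\leq CL$ in $[t_1,t_2]$.
We multiply \eqref{Phi} by $\tau^{2\kappa}/h$ and integrate over this interval.
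Since $\tau^{2\kappa}/m\asymp\tau^{p(\kappa+1)-1}$, we obtain
\eqref{dissipation}.
\end{proof}

\subsection{Proof in the local case}\label{sec:local}

\step{The continuation argument}

Let
\[
\nu:=\begin{cases}-\kappa&\mbox{if }d=1,\\ \gamma\kappa&\mbox{if }d\geq2,
\end{cases}
\qquad\qquad\rho:=\frac1\alpha-\nu-2\kappa .
\]
Substituting \eqref{kappa}, one sees that assumptions \eqref{hp:d1} and
\eqref{hp:d2} both say that
\[
\rho>1 .
\]

We consider the two inequalities \eqref{KL} together with
\begin{equation}\label{M}
F\leq M^2\tau^{2\nu}.
\end{equation}
We shall choose $L$, $K$, $M$, and then $\ep_0$, in this order and independently
of $S$, so that the following holds. The three inequalities are strict at $t=0$,
and if they hold in an interval $[0,S]$ with $S<T$, then they are strict in
$[0,S]$.

This is enough for global existence. Indeed the left-hand sides of \eqref{KL}
are continuous (for the second one see \eqref{GN} below). The function $F$ is
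lower semicontinuous by weak continuity, and upper semicontinuous from the right
by \eqref{Ggrowth}. Hence the three inequalities hold in the whole of $[0,T)$.
Then \eqref{sizes}, \eqref{M} and Lemma~\ref{lemma:local} give $T=+\infty$.

So let us assume \eqref{KL} and \eqref{M} in $[0,S]$. We denote by $C_*$
constants that may also depend on $K$, $L$, $M$. They are always multiplied by a
positive power of $\ep$.

\step{Choice of $L$}

By \eqref{dim} we have $d(1/2-1/p)\leq1/2$. Elliptic regularity and the
Gagliardo--Nirenberg inequality therefore give
\begin{equation}\label{GN}
\|\nabla v\|^2\leq C|\Ah v|\,|Av|\qquad\forall v\in D(A).
\end{equation}
From \eqref{split} and \eqref{M} we obtain
\begin{equation}\label{products}
\begin{aligned}
|\Ah u_\flat|\,|Au_\flat|&\leq C\sqrt L\,\tau^{-2\kappa},\\
|\Ah u_\sharp|\,|Au_\sharp|&\leq C_*\ep\,\tau^{(1+q)/2-\rho-2\kappa}
\leq\tau^{-2\kappa},
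\end{aligned}
\end{equation}
provided that $\ep$ is small. Hence
$\|\nabla u\|^2\leq C\sqrt L\,\tau^{-2\kappa}$. We fix $L$ so large that
$C\sqrt L<L$ and $\|\nabla u_0\|^2<L$. From now on $C$ may depend on $L$.

\step{Choice of $K$}

Again from \eqref{split} and \eqref{M}, for small $\ep$ we have
\begin{equation}\label{sharp}
|\langle Au_\sharp,w\rangle|=|\langle Au_\sharp,w_\sharp\rangle|
\leq C_*\ep\,\tau^{\nu-1/\alpha}\leq\tau^{-\rho-2\kappa}.
\end{equation}
Let $Z:=\tau^{\kappa+1}|w|$. It follows that
\begin{equation}\label{Auw}
|\langle Au,w\rangle|\leq C(Z+1)\tau^{-2\kappa-1}.
\end{equation}
We have $\frac\ep2(|w|^2)'=-y^p-m\langle Au,w\rangle$ and $y\geq c|w|$. Using
\eqref{exponents} and $\ep/\tau\leq\tau^{-q}$, we get
\[
\frac\ep2(Z^2)'\leq\tau^{-q}\big(-cZ^p+CZ^2+CZ+C\big).
\]
Since $p>2$, the right-hand side is negative for large $Z$. Hence
\begin{equation}\label{Z}
Z\leq C .
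\end{equation}
Now \eqref{Auw} gives $|\sigma'|/\sigma\leq C/\tau$. We fix $K$ larger than this
constant and than $|\sigma'(0)|/\sigma(0)$. From now on $C$ may depend on $K$.

\step{Choice of $M$ when $d\geq2$}

We show that $\log\sigma$ has bounded positive variation. Let $f:=w+yu/N$. By
\eqref{split}, for small $\ep$ we have $|\Ah u_\flat|^2\geq\sigma^2/2$. Therefore
\[
\langle Au_\flat,w\rangle=-\frac yN|\Ah u_\flat|^2+\langle Au_\flat,f\rangle
\leq\tau^{-\kappa}\big(-cy+C\|f\|\big).
\]
The right-hand side can be positive only if $y>0$ and $\|f\|\geq cy$. In that
case \eqref{direction} gives $\|f\|\leq C\|f\|^p/y^{p-1}\leq C\tau^{-\kappa}D$.
Together with \eqref{sharp}, this proves that
\[
\frac{\sigma'_+}{\sigma}\leq C(D+\tau^{-\rho}).
\]
Since $\rho>1$, the integral of the right-hand side is at most $C$. Then
\eqref{Ggrowth} gives $G\leq C$, that is $F\leq C\tau^{2\gamma\kappa}$. We fix
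$M$ so that $M^2$ exceeds this constant and $F(0)$.

\step{Choice of $M$ when $d=1$}

In~\ref{sec:string} we prove that, for $\ep$ small depending on $M$,
\begin{equation}\label{string}
F\leq C\tau^{-2\kappa}\qquad\mbox{in }[0,S],
\end{equation}
with $C$ independent of $M$. Again we fix $M$ so that $M^2$ exceeds this
constant and $F(0)$.

\step{Decay estimates}

The solution is now global, and all the previous estimates hold for every
$t\geq0$. In particular \eqref{loc-decay} follows from \eqref{sizes} and
\eqref{Z}, and the bound on $|Au|$ for $d=1$ follows from \eqref{M}. \qed

\subsection{Second order estimate for the string}\label{sec:string}

Here we prove \eqref{string}. We have $\Omega=(0,\ell)$, the constants $K$ and
$L$ are fixed, and \eqref{KL} and \eqref{M} hold in $[0,S]$ with $\nu=-\kappa$.
We set
\[
\hat u:=\frac uN,\qquad e:=w+z\hat u,\qquad
\Theta:=\tau^{\kappa+1}\|e\|_{L^\infty}.
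\]
When $\Theta$ is small, the size of the friction coefficient at each point can be
read from $\hat u$.

\step{Smallness of $\Theta$ on average}

We claim that for every $\delta>0$ there is $C_\delta$, independent of $M$, such
that for $\ep$ small depending on $\delta$ and $M$
\begin{equation}\label{Theta}
\int_{t_1}^{t_2}\Theta\,\frac{dt}{\tau}
\leq C_\delta+\delta\log\frac{\tau_2}{\tau_1}
\qquad(0\leq t_1\leq t_2\leq S).
\end{equation}

First, \eqref{speed} and \eqref{direction} give
\[
\tau^{\kappa+1}\|e\|\leq C(\tau D)^{1/p}
\big(1+(\tau^{\kappa+1}y)^{1-1/p}\big).
\]
By Young's inequality and \eqref{speed}, for every $\delta'>0$ we thus have
\begin{equation}\label{e-small}
\tau^{\kappa+1}|e|\leq\delta'+C_{\delta'}\tau D .
\end{equation}

Let $|v|_1$ be the sum of the absolute values of the Fourier sine coefficients of
$v$. We use the elementary inequalities
\[
\|v\|_{L^\infty}\leq C|v|_1,\qquad|\Pi_\Lambda v|_1\leq C\Lambda^{1/4}|v|,
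\qquad|v|_1^2\leq C|v|\,|\Ah v| .
\]
Fix $\Lambda\geq1$, and let $h_i:=2^{-i}/\Lambda$ for $i\geq0$. The intervals
$(1/h_i,2/h_i]$ with $h_i\geq h_*(t)$ cover $(\Lambda,1/h_*(t)]$. Hence, by
\eqref{Bh},
\[
\|e\|_{L^\infty}\leq C\Lambda^{1/4}|e|+Cz\,|(I-\Pi_\Lambda)\hat u|_1
+C\sum_{h_i\geq h_*(t)}h_i^{-1/4}X_{h_i}^{1/2}+C|w_\sharp|_1 .
\]

The second term is at most $C\Lambda^{-1/4}\tau^{-\kappa-1}$. Since $p<3$ we have
$1/p-1/4>1/12$, and then \eqref{k1} gives
\[
\tau^{\kappa+1}h_i^{-1/4}X_{h_i}^{1/2}
\leq Ch_i^{1/12}\Big(1+\tau^{p(\kappa+1)}\frac{\Gamma_{h_i}}{h_i}\Big).
\]
For the last term we use \eqref{split}, the bound $|\Ah w|^2\leq mF/\ep$, and
$\kappa+1=q/\alpha$. We find
\[
\tau^{2\kappa+2}|w_\sharp|_1^2
\leq C_*\sqrt\ep\;\tau^{(1-q)(1/2-1/\alpha)}\leq C_*\sqrt\ep .
\]

We now integrate, using \eqref{e-small}, and using \eqref{dissipation} on the
time interval where $h_i\geq h_*(t)$. We obtain
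\[
\int_{t_1}^{t_2}\Theta\,\frac{dt}\tau\leq C_{\delta'}\Lambda^{1/4}
+\big(C\delta'\Lambda^{1/4}+C\Lambda^{-1/12}+C_*\ep^{1/4}\big)
\Big(1+\log\frac{\tau_2}{\tau_1}\Big).
\]
Choosing first $\Lambda$, then $\delta'$, and then $\ep$, we get \eqref{Theta}.

\step{The multipliers}

In one dimension \eqref{GN} also holds with the $L^\infty$ norm on the left.
Hence \eqref{products} gives $\|u_x\|_{L^\infty}\leq C\tau^{-\kappa}$. It
follows that, pointwise in $(t,x)$,
\[
|\hat u|+|\hat u_x|\leq C,\qquad|\hat u_t|\leq C\,\frac{1+\Theta}{\tau}.
\]

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ in $[-1,1]$ and to $0$
outside $[-2,2]$. For $\eta\in(0,1)$ with $\ell\eta^p\leq1/2$ we set
\[
\varphi:=\chi\Big(\frac{\hat u}{\eta}\Big)
\Big(x-\ell\int_0^x|\hat u(t,x')|^p\,dx'\Big),\qquad
\zeta:=\zeta_0\Big(1-\chi\Big(\frac{2\hat u}{\eta}\Big)\Big).
\]
Since $\|\hat u\|=1$, the function $\varphi$ vanishes at both endpoints, and
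$|\varphi|\leq\ell$. Moreover $\varphi_x\geq1/2$ where $|\hat u|\leq\eta$, and
$|\varphi_x|\leq C/\eta$ everywhere. We can therefore choose the constant
$\zeta_0$, depending on $\eta$, so that
\begin{equation}\label{signs}
\zeta+\frac{\varphi_x}{2}\geq\frac14,\qquad
\zeta-\frac{\varphi_x}{2}\leq-\frac14
+C_\eta\mathbf 1_{\{|\hat u|\geq\eta/2\}} .
\end{equation}
We also have $|\zeta|+|\zeta_x|\leq C_\eta$ and
$|\varphi_t|+|\zeta_t|\leq C_\eta(1+\Theta)/\tau$.

Let $v:=u_x$ and $a(t,x):=(\alpha+1)|w(t,x)|^\alpha$, so that
$\ep v_{tt}+av_t-mv_{xx}=0$. With all integrals over $(0,\ell)$, let
\[
\Gamma:=\int av_t^2,\qquad V:=\ep\int v_t(\varphi v_x+\zeta v).
\]
Since $F=\int(\ep v_t^2/m+v_x^2)$, we have
\begin{equation}\label{FV}
F'\leq-\frac{2\Gamma}{m}+\frac{2\gamma K}{\tau}F,\qquad
\tau^q|V|\leq C_\eta\sqrt\ep\,F .
\end{equation}
Integration by parts gives
\begin{align*}
V'={}&\int\Big(\zeta-\frac{\varphi_x}{2}\Big)\ep v_t^2
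-\int\Big(\zeta+\frac{\varphi_x}{2}\Big)mv_x^2
-\int av_t(\varphi v_x+\zeta v)\\
&-m\int\zeta_xvv_x+\ep\int v_t(\varphi_tv_x+\zeta_tv).
\end{align*}
As explained in~\ref{sec:prelim}, this is first checked for $\Pi_nu$. There are
no boundary terms, because $\varphi$ and $(\Pi_nu)_{xx}$ vanish at the endpoints.

\step{Estimate of the error terms}

Let $\lambda\geq1$, and let $c_0$ be as before, so that $\tau^qm\geq c_0/\tau$.
By \eqref{signs},
\[
(\lambda\tau^qV)'\leq-\frac{c_0\lambda}{4\tau}F+I_1+I_2+I_3+I_4+I_5,
\]
with the five terms defined and estimated as follows.

The first is $I_1:=C_\eta\lambda\tau^q\ep\int_{\{|\hat u|\geq\eta/2\}}v_t^2$. Let
$c_1>0$ be a lower bound for $\tau^{\kappa+1}z$. If $\Theta\leq c_1\eta/4$, then
$a\geq(c_1\eta/4)^\alpha\tau^{-q}$ on the domain of integration, and we bound
$I_1$ in terms of $\Gamma$. Otherwise $1\leq C_\eta\Theta$, and we bound it in
terms of $F$. By \eqref{weights}, in both cases
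\[
I_1\leq C_\eta\lambda\ep\frac{\Gamma}{m}+C_\eta\lambda\frac\Theta\tau F .
\]

The second is $I_2:=\lambda\tau^q\int a|v_t\varphi v_x|$. On the support of
$\varphi$ we have $|\hat u|\leq2\eta$, and therefore
$\tau^qa\leq C(\eta+\Theta)^\alpha\leq C\eta^\alpha+C_\eta\Theta$. Since
$|\varphi|\leq\ell$, Young's inequality gives
\[
I_2\leq\frac{\Gamma}{2m}
+\lambda^2\big(C\eta^\alpha+C_\eta\Theta\big)\frac F\tau ,
\]
where $C$ does not depend on $\eta$.

The next two are of lower order. By \eqref{weights} and
$\|v\|_{L^\infty}\leq C\tau^{-\kappa}$,
\begin{align*}
I_3&:=\lambda\tau^q\int a|v_t\zeta v|
\leq\frac\Gamma{2m}+C_\eta\lambda^2\tau^{-2\kappa}\Big(\frac1\tau+D\Big),\\
I_4&:=\lambda\tau^qm\int|\zeta_xvv_x|
\leq\frac F\tau+C_\eta\lambda^2\tau^{-2\kappa-1}.
\end{align*}

The last one collects the time derivatives of the weights:
\[
I_5:=\lambda q\tau^{q-1}|V|
+\lambda\tau^q\ep\int|v_t|\,|\varphi_tv_x+\zeta_tv|
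\leq C_\eta\lambda\sqrt\ep\,(1+\Theta)\frac F\tau .
\]

\step{Conclusion}

We choose $\lambda$ so that $c_0\lambda/4\geq2\gamma K+4\kappa+7$. Then we choose
$\eta$ so that $C\lambda^2\eta^\alpha\leq1$ in the estimate of $I_2$. Neither
choice depends on $M$. Finally we take $\ep$ so small that
$C_\eta\lambda\sqrt\ep\leq1/2$.

By \eqref{FV}, the function $\Psi:=F+\lambda\tau^qV$ satisfies
$F/2\leq\Psi\leq2F$ and
\[
\Psi'\leq\frac{-(2\kappa+2)+C_0\Theta}{\tau}\,\Psi
+C\tau^{-2\kappa}\Big(\frac1\tau+D\Big),
\]
with $C_0$ independent of $M$. We apply \eqref{Theta} with $\delta=1/C_0$.
Gronwall's lemma then gives
\[
\Psi(t)\leq\frac{C}{(1+t)^{2\kappa+1}}\Big(\Psi(0)
+\int_0^t\big(1+(1+s)D(s)\big)\,ds\Big)\leq\frac{C}{(1+t)^{2\kappa}} .
\]
This proves \eqref{string}. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

Suppose that $\|w\|=o(\sigma^{\gamma+1})$ as $t\to+\infty$. Then
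$\ep|w|^2=o(\sigma^r)$. The assumption on $\alpha$ says that
$(\gamma+1)(\alpha+1)+1\geq r$. Since $\sigma$ is bounded, it follows that
\[
|\langle g(w),u\rangle|\leq C\|w\|^{\alpha+1}\sigma=o(\sigma^r).
\]
By \eqref{basic} and coercivity, for large $t$ we have
\[
\ep(|u|^2)''\leq-\sigma^r\leq-c|u|^r .
\]
Thus $|u|^2$ is positive and concave on a half-line, hence nondecreasing there.
But then its second derivative is bounded above by a negative constant, and this
is impossible for a positive function. \qed

\end{document}
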